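\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\piet}{\pi_1^{\mathrm{\acute{e}t}}}
\newcommand{\pipet}{\pi_1^{\mathrm{pro\acute{e}t}}}
\newcommand{\pitop}{\pi_1^{\mathrm{top}}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\conj}[2]{{}^{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
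\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rmk}[theorem]{Remark}

\title[Homotopy exact sequence and failure of surjectivity]{Homotopy Exact Sequence for the Pro-\'Etale Fundamental Group: General Bases and Failure of Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X \to S$ be flat and proper, with connected and reduced geometric fibres. Lara showed that for a connected Nagata scheme $S$ the sequence
\[
\pipet(X_{\bs}) \to \pipet(X) \to \pipet(S) \to 1
\]
is exact up to certain closures. We prove this for every connected locally topologically noetherian $S$, with ordinary closures. For proper morphisms with geometrically connected fibres over a locally noetherian base, we give a necessary and sufficient condition for such exactness after every base change. We then show that the closure on the right cannot be removed: there is a flat family of connected reduced curves over a proper complex scheme for which $\pipet(X) \to \pipet(S)$ is not surjective.
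\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
To a connected locally topologically noetherian scheme $X$, Bhatt and Scholze \cite{BS} attach a topological group $\pipet(X)$. Its continuous actions on discrete sets classify the \emph{geometric coverings} of $X$, that is, the \'etale $X$-schemes satisfying the valuative criterion of properness. This group is complete, but it need not be compact or metrizable. Images of homomorphisms may therefore fail to be closed, and closures enter the exact sequences familiar from the theory of $\piet$.

\subsection*{The results}
Grothendieck's homotopy exact sequence \cite[Exp.~X]{SGA1} was extended to $\pipet$ by Lara. In his statement, the \emph{thick closure} of a subgroup is the intersection of the open subgroups containing it.

\begin{theorem*}[{\cite[Thm.~3.1]{LaraII}}]
Let $S$ be a connected Nagata scheme and let $X \to S$ be flat and proper, with connected and reduced geometric fibres. Then $\pipet(X) \to \pipet(S)$ has dense image, and its kernel is the thick closure of the image of $\pipet(X_{\bs})$. The group $\pipet(S)$ is the Noohi completion of the quotient by this kernel.
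\end{theorem*}

This leaves two questions. Is the Nagata hypothesis needed? And is $\pipet(X) \to \pipet(S)$ surjective, as it is for $\piet$? We answer both. First, the theorem holds over all the bases for which $\pipet$ was defined above.

\begin{theorem*}[See Thm.~\ref{hes} and Cor.~\ref{surjective-cases}]
Let $S$ be connected and locally topologically noetherian. Let $X \to S$ be flat and proper, with connected and reduced geometric fibres. Then the kernel of $\pipet(X) \to \pipet(S)$ is the closure of the image of $\pipet(X_{\bs})$, and the quotient by it is a dense topological subgroup of $\pipet(S)$. If $X_{\bs}$ is geometrically unibranch, then
\[
\piet(X_{\bs}) \to \pipet(X) \to \pipet(S) \to 1
\]
is exact as a sequence of abstract groups, and its second map is open.
\end{theorem*}

Over a locally noetherian base, flatness and reducedness can be replaced by a condition on discrete valuation rings. This condition is necessary and sufficient for the first conclusion to hold after every base change (Thm.~\ref{criterion}).

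The closure in the middle is known to be necessary \cite[Rmk.~3.2]{LaraII}. Our main result says that the closure on the right is necessary too, even for proper complex schemes.

\begin{theorem*}[Thm.~\ref{counterexample}]
There exist a connected proper $\bbC$-scheme $S$ and a flat proper morphism $X \to S$, whose geometric fibres are connected reduced curves, such that $\pipet(X) \to \pipet(S)$ is neither surjective nor open.
\end{theorem*}

The positive results rest on Lara's idea of an infinite Stein factorization of a covering $Y$ of $X$. He constructs it by descent from the normalization of $S$, which must then be finite. We show instead that lying in the same connected component of a geometric fibre is an open and closed relation on $Y$, and we descend along $X \to S$ itself.

The counterexample has three ingredients.
\begin{itemize}
\item A finitely presented group $\Delta$ in which a certain infinite product converges as soon as three of the generators are made to act with finite orbits. In a suitable extension by a finitely generated group $N$, the limit has no lift.
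\item A family of curves with rational components that realizes this extension, with $N$ as the monodromy group of a fibre. It is built using Outer space and degenerations to tacnodes.
\item A scheme, built from two Shimura curves, which forces the loop of a nodal cubic to act with finite orbits.
\end{itemize}

Let us comment on earlier work. Over a Nagata base, the passage from thick closures to closures follows formally from \cite[Thm.~3.5]{LaraII}, and it is implicit in the proof of \cite[Cor.~3.10]{LaraII}. Surjectivity over a normal base is \cite[Lm.~3.13]{LaraII}. Quotients of Noohi groups can be incomplete \cite[Rmk.~3.3]{LaraII}, but we know of no earlier example arising from a homotopy sequence. Fibre sequences of condensed homotopy types are proved in \cite{HHLMMW} over bases of dimension zero and, after completion, for smooth proper morphisms. The structure of $\pipet$ of singular Nagata schemes is studied in \cite{LaraI,YZ}.

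Several of our tools are borrowed. The relation of lying in the same component of a fibre is used in \cite[\S6.8]{LMB} and \cite{Romagny}. The group $N$ is a variant of P.~Hall's groups with large centre \cite{Hall}. The source of incompleteness resembles the classical incomplete quotients of locally convex direct sums \cite[\S31]{Koethe}. For the link between totally degenerate curves and $\mathrm{Out}(F_g)$ see \cite{GH}, and for realizing complexes by glued rational varieties see \cite{KK}.

\subsection{Conventions and notations}
\begin{itemize}
\item Connected spaces are non-empty. Base points are often omitted.
\item For a topological group $G$, a $G$-set is a discrete set with a continuous action. The category of geometric coverings of $X$ is denoted $\Cov_X$.
\item We write $\conj{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.
\item $\nabla$ is the complex nodal cubic $\bbP^1/(0\sim\infty)$, based at its node. Its \emph{loop} is the image of a path from $0$ to $\infty$.
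\item References to \cite{LaraII} follow the numbering of the arXiv version.
\end{itemize}

\section{Overview of the results used}

\subsection*{Geometric coverings}
A scheme locally of finite type over a locally topologically noetherian scheme is again locally topologically noetherian \cite{OP}.

\begin{fact}[{\cite[\S\S7.1--7.4]{BS}}]\label{basic}
Let $X$ be connected and locally topologically noetherian, and put $G=\pipet(X,\bx)$. The fibre functor identifies $\Cov_X$ with the category of $G$-sets. The group $G$ is \emph{Noohi}: it is the automorphism group of the forgetful functor on $G$-sets, and its open subgroups form a basis of neighbourhoods of $1$. If $X$ is geometrically unibranch, then $G=\piet(X,\bx)$.
\end{fact}

In particular, the image of a morphism of geometric coverings is open and closed, and isomorphisms can be detected on geometric fibres.

\begin{fact}[{\cite[Lm.~3.20]{LaraII}}]\label{components}
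The irreducible components of a geometric covering of a topologically noetherian scheme are quasi-compact.
\end{fact}

\begin{fact}[{\cite[Prop.~1.16]{Lavanda}, based on \cite{Rydh}; see \cite[Fact~2.17]{LaraII}}]\label{descent}
Geometric coverings satisfy effective descent along proper surjections of finite presentation.
\end{fact}

\subsection*{Pinching}
A scheme is called \emph{AF} if each finite set of its points lies in an affine open subset.

\begin{fact}[{\cite[Thms.~2.2, 5.4]{Ferrand}, \cite[Section 0ECH]{Stacks}}]\label{pinching}
Let $Z\to V_1$ be a closed immersion and $Z\to V_2$ a finite morphism of proper AF $\bbC$-schemes. The pushout $V=V_1\sqcup_ZV_2$ is a proper AF $\bbC$-scheme, and $V_2\to V$ is a closed immersion. Flat modules, and separated \'etale schemes, over $V_1$ and $V_2$ can be glued over $V$ along any isomorphism of their pullbacks to $Z$.
\end{fact}

We say that $V$ is obtained by \emph{attaching} $V_1$ to $V_2$ along $Z$. Geometric coverings glue as well, because the valuative criterion can be checked on the finite cover $V_1\sqcup V_2$. Flat proper families with AF total spaces also glue: pinch the total spaces, and apply the statement on flat modules to affine open subsets.

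Suppose that a connected scheme $V$ is built from smooth projective varieties by repeated pinching. On each smooth piece, a geometric covering of $V$ is a disjoint union of finite covers. It therefore defines a covering space of $V(\bbC)$, and we get a homomorphism $\pitop(V)\to\pipet(V)$.

\subsection*{Outer space}
Let $F$ be a free group of finite rank at least $2$. Consider the trees with a free cocompact action of $F$ and all valences at least $3$. A \emph{collapse} is a map that contracts disjoint finite subtrees to points and is otherwise an isomorphism. These trees and the $F$-equivariant collapses form a category $\calK$. It is equivalent to the poset of marked graphs whose realization is the spine of Outer space (with separating edges allowed).

\begin{fact}[\cite{CV}]\label{outer}
The classifying space $|\calK|$ is contractible.
\end{fact}

\section{Homotopy exact sequence over a general base}

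\subsection{Statement of the results and infinite Stein factorization}
In this section $S$ is connected and locally topologically noetherian, and $f:X\to S$ is proper with geometrically connected fibres. Since $f$ is closed with connected fibres, $X$ is connected.

\begin{defn}
We call $f$ \emph{topologically exact} if, for every geometric point $\bx$ of $X$ with image $\bs$, the following hold.
\begin{enumerate}
\item The kernel of $\pipet(X,\bx)\to\pipet(S,\bs)$ is the closure of the image of $\pipet(X_{\bs},\bx)$.
\item The quotient by this kernel maps homeomorphically onto a dense subgroup of $\pipet(S,\bs)$.
\end{enumerate}
\end{defn}

These conditions imply the conclusions of Lara's theorem. Indeed, the kernel is an intersection of open subgroups, and a Noohi group is the completion of each of its dense subgroups.

\begin{theorem}\label{hes}
If $f$ is flat with geometrically reduced fibres, then it is topologically exact.
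\end{theorem}

\begin{theorem}\label{criterion}
Suppose that $S$ is locally noetherian. The following are equivalent.
\begin{enumerate}
\item Every base change of $f$ to a connected locally noetherian scheme is topologically exact.
\item For every strictly henselian discrete valuation ring $A$ over $S$, with geometric generic point $\bar\eta$, the map $\pipet(X_{\bar\eta})\to\pipet(X_A)$ has dense image.
\end{enumerate}
\end{theorem}

Following \cite{LaraII}, an \emph{(infinite) Stein factorization} of $Y\in\Cov_X$ is an $S$-morphism $Y\to T$, with $T\in\Cov_S$, such that $\pi_0(Y_{\bs})\to T_{\bs}$ is bijective for every geometric point $\bs$ of $S$. Both theorems will be deduced from the next statement.

\begin{proposition}\label{stein-implies}
If every $Y\in\Cov_X$ has a Stein factorization, then $f$ is topologically exact.
\end{proposition}

\begin{proof}
Put $G=\pipet(X,\bx)$ and $Q=\pipet(S,\bs)$. Let $G_0=\ker(G\to Q)$, and let $H\subset G_0$ be the image of $\pipet(X_{\bs},\bx)$. If $T\in\Cov_S$ is connected, so is $T\times_SX$, since its projection to $T$ is closed with connected fibres. Thus $G$ is transitive on every transitive $Q$-set, and its image in $Q$ is dense.

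Let $U\subset G$ be an open subgroup, and let $Y\to T$ be a Stein factorization of the covering with fibre $G/U$. Then $T_{\bs}=\pi_0(Y_{\bs})=H\backslash G/U$, and the projection $G/U\to T_{\bs}$ is $G$-equivariant. Hence $HU$ is the preimage of an open subgroup of $Q$, namely of the stabilizer of the class of $U$. In particular $HU=G_0U$. Intersecting over all $U$ gives $G_0\subset\bigcap_UHU=\overline H$, so $G_0=\overline H$. Finally, the groups $G_0U/G_0$ form a basis of neighbourhoods of $1$ in $G/G_0$, and each of them is the preimage of an open subgroup of $Q$.
\end{proof}

\begin{rmk}\label{functorial}
By density, the action of $Q$ on $T_{\bs}=H\backslash Y_{\bx}$ is determined by that of $G$. So the Stein factorization is unique up to unique isomorphism and functorial in $Y$. By uniqueness, it commutes with base change.
\end{rmk}

\begin{corollary}\label{surjective-cases}
Let $f$ be topologically exact. If $S$ or some geometric fibre $X_{\bs}$ is geometrically unibranch, then $\pipet(X)\to\pipet(S)$ is surjective and open. In the second case its kernel is the image of $\piet(X_{\bs})$.
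\end{corollary}

\begin{proof}
Keep the notation of the last proof. Openness follows from surjectivity and topological exactness.

If $S$ is geometrically unibranch, then $Q$ is a quotient of the absolute Galois group of its function field. A closed point of the generic fibre shows that the image of $G$ contains an open subgroup. Being dense, this image is $Q$.

If $X_{\bs}$ is geometrically unibranch, then $H$ is compact, so $G_0=H$. Let $q\in Q$. For an open subgroup $U\subset G$, the point $q\cdot[U]$ of $G_0\backslash G/U$ is a non-empty finite subset of $G/U$. Choose an element of the inverse limit of these subsets. It defines an endomorphism $g$ of the forgetful functor on $G$-sets, which induces $q$ on the sets of $G_0$-orbits. On each $G$-set $Y$ the map $g$ is injective, since it preserves the complement of the diagonal in $Y\times Y$. All $G_0$-orbits in $G/U$ have the same finite size, so $g$ is bijective. Thus $g\in G$, and $g$ maps to $q$.
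\end{proof}

\subsection{Preliminary results on connected components of fibres}
In this subsection $f$ is of finite presentation. For $Y\in\Cov_X$, let $R_Y\subset Y\times_SY$ be the subset whose geometric points are the pairs lying in one connected component of a geometric fibre of $Y\to S$. This condition is unaffected by extensions of algebraically closed fields, so $R_Y$ is well defined.

\begin{lemma}\label{specialization}
The set $R_Y$ is stable under specialization.
\end{lemma}

\begin{proof}
We may take $S$ affine. Any specialization in $Y\times_SY$ comes from a valuation ring $A$ with algebraically closed fraction field $L$. Such a ring is henselian, with algebraically closed residue field. So we are given two sections of $Y_A\to\Spec(A)$ whose generic points lie in one connected component of $Y_L$. As $Y_L$ is locally of finite type over $L$, they lie in a connected quasi-compact open subset $W\subset Y_L$.

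The image of $W$ in $Y$ is contained in a finite union $Z$ of irreducible components, to which we give the reduced structure. By Fact \ref{components}, $Z$ is of finite type over $X$. It is quasi-separated and satisfies the valuative criterion, so it is proper over $X$, and hence over $S$. The closure $\overline W$ of $W$ in $Y_A$ lies in $Z_A$. It is therefore proper over $A$. It is also connected and contains both sections. Since $A$ is henselian, the special fibre of $\overline W$ is connected \cite[Tag 0A3S]{Stacks}.
\end{proof}

\begin{lemma}\label{open}
If $f$ is flat with geometrically reduced fibres, then $R_Y$ is open.
\end{lemma}

\begin{proof}
We use the following result \cite[Cor.~15.6.5]{EGA}, \cite[Tag 055R]{Stacks}: given a flat morphism of finite presentation with geometrically reduced fibres and a section, the connected components of the fibres that meet the section form an open set. Take $S$ affine, and let $W\subset Y$ be a quasi-compact open subset. Apply the result to a projection $W\times_SW\to W$ and the diagonal section. It shows that the set $R_W$, defined like $R_Y$, is open. Finally, $R_Y$ is the union of the sets $R_W$.
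\end{proof}

\begin{proposition}\label{stein}
If $R_Y$ is stable under generization, then $Y$ has a Stein factorization.
\end{proposition}

\begin{proof}
By Lm.~\ref{specialization}, both $R_Y$ and its complement are unions of irreducible components. These components form a locally finite family, so $R_Y$ is open and closed. In particular, it is a geometric covering of $X_2=X\times_SX$.

The restriction of $R_Y$ to $Y\times_XY$ is an equivalence relation on $Y$ in $\Cov_X$. Let $Y'\in\Cov_X$ be the quotient, which exists by Fact \ref{basic}. Each connected component of $Y_{\bs}$ surjects onto $X_{\bs}$. Hence $Y'_{\bx}=\pi_0(Y_{\bs})$ for every $\bx$ over $\bs$.

Let $R'$ be the image of $R_Y$ in
\[
Y'\times_SY'=\mathrm{pr}_1^*Y'\times_{X_2}\mathrm{pr}_2^*Y'.
\]
It is a geometric covering of $X_2$. Its fibre at a geometric point over $\bs$ is the diagonal of $\pi_0(Y_{\bs})\times\pi_0(Y_{\bs})$. Thus $R'$ is the graph of an isomorphism $\mathrm{pr}_1^*Y'\simeq\mathrm{pr}_2^*Y'$. On geometric fibres this isomorphism is the identity of $\pi_0(Y_{\bs})$, so it satisfies the cocycle condition. By Fact \ref{descent}, $Y'\simeq T\times_SX$ for some $T\in\Cov_S$. The composite $Y\to Y'\to T$ is a Stein factorization.
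\end{proof}

\subsection{Proof of Theorems \ref{hes} and \ref{criterion}}

\begin{proof}[Proof of Thm.~\ref{hes}]
By topological invariance of the \'etale site, we may replace $S$ by $S_{\mathrm{red}}$. The weakly associated points of $S$ are then its generic points, and they form a locally finite set. Over such a base, a flat morphism locally of finite type is locally of finite presentation \cite[I, Thm.~3.4.6]{RG}. So $f$ is of finite presentation. Now apply Lm.~\ref{open}, Prop.~\ref{stein} and Prop.~\ref{stein-implies}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{criterion}]
As $\pipet(\Spec(A))=1$, (1) implies (2). Condition (2) is preserved by base change. By Props.~\ref{stein} and \ref{stein-implies}, it therefore suffices to deduce from (2) that each $R_Y$ is stable under generization.

Every specialization in the locally noetherian scheme $Y\times_SY$ comes from a strictly henselian discrete valuation ring $A$ \cite[Tags 054F, 0AP3]{Stacks}. If the closed point maps into $R_Y$, the two sections of $Y_A$ lie in one connected component of $Y_A$. By (2), this component has connected geometric generic fibre. So the generic point maps into $R_Y$ as well.
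\end{proof}

\section{Failure of surjectivity}

\subsection{Statement of the main result and a group presentation}

\begin{theorem}\label{counterexample}
There exist a connected proper $\bbC$-scheme $S$ and a flat proper morphism $X\to S$, whose geometric fibres are connected reduced curves of arithmetic genus $12$, such that $\pipet(X)\to\pipet(S)$ is neither surjective nor open.
\end{theorem}

By Thm.~\ref{hes}, the quotient of $\pipet(X)$ by the closure of the image of $\pipet(X_{\bs})$ is then not a Noohi group. The proof is given in \S\ref{section:proof}. We begin by describing the element that will have no lift.

Let $\Delta$ be the group with generators $u,v,b,a,\tau,\rho,\sigma$ and the following relations, in which $c=[a,b]$:
\begin{enumerate}
\item[(R1)] $[u,b]$ commutes with $u$ and $b$;
\item[(R2)] $\conj{\rho}{u}=v$, \ $\conj{\rho}{v}=u$, \ $\conj{\rho}{a}=a$, \ $\conj{\rho}{b}=[u,b]^2$;
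\item[(R3)] $\conj{\sigma}{u}=u^2$, \ $\conj{\sigma}{v}=v^2$, \ $\conj{\sigma}{a}=a$, \ $\conj{\sigma}{\tau}=\tau$, \ $\conj{\sigma}{b}=\conj{\tau}{b}$;
\item[(R4)] $c$ commutes with $a$, $b$ and $\tau$;
\item[(R5)] $[\rho,c]=1$.
\end{enumerate}
Put $c_n=\sigma^nc\sigma^{-n}$.

\begin{lemma}\label{convergence}
Let $\Delta\to Q$ be a homomorphism to a Noohi group such that $u,v,b$ have finite orbits on every $Q$-set. Then there is $q\in Q$ with the following property. If $T$ is a $Q$-set on which the size of every $b$-orbit is a power of $2$, and $y\in T$, then $qy=c_0c_1\cdots c_ny$ for all large $n$.
\end{lemma}

\begin{proof}
By (R3), $c_n=[a,\tau^nb\tau^{-n}]$, and this commutes with $c$ by (R4). So the $c_n$ commute pairwise. Put $b_k=\rho^kb\rho^{-k}$ and $u_k=\rho^ku\rho^{-k}\in\{u,v\}$. Relations (R1), (R2), (R4) and (R5) give
\begin{equation}\label{bilinear}
[u_k^m,b_k^{2r}]=b_{k+1}^{mr},\qquad [a,b_k^r]=c^r\qquad(k,m,r\in\bbZ).
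\end{equation}
In particular $c$ has finite orbits on every $Q$-set, so $r\mapsto c^r$ extends to a continuous homomorphism $\widehat\bbZ\to Q$. Let $c'$ be the image of the idempotent $1\in\bbZ_2\subset\widehat\bbZ$. The elements $c_n'=\sigma^nc'\sigma^{-n}$ commute pairwise.

We claim that $c'_n\to1$. Let $U\subset Q$ be an open subgroup, and put
\[
U_n=\sigma^{-n}(U\cap a^{-1}Ua)\sigma^n.
\]
Choose $n_0$ and an odd $m$ such that $u^{2^{n_0}m}$ and $v^{2^{n_0}m}$ lie in $U_0$. Fix $n\geq n_0$. By (R3), $u^m,v^m\in U_n$. Moreover $b^{2^kr}\in U_n$ for some $k\ge0$ and some odd $r$. Applying the first formula of \eqref{bilinear} $k$ times, we get $b_k^{m^kr}\in U_n$. As $a$ commutes with $\sigma$, the second formula gives $c^{m^kr}\in\sigma^{-n}U\sigma^n$. Thus an odd power of $c_n$ lies in $U$, and so $c_n'\in U$. This proves the claim.

Each point of a $Q$-set is therefore fixed by almost all $c_n'$. Since these elements commute, $q=\prod_{n\geq0}c'_n$ is a well defined automorphism of the forgetful functor, with inverse $\prod_{n\ge0}(c'_n)^{-1}$. Hence $q\in Q$. On a set $T$ as in the statement, the $c$-orbits have $2$-power size by \eqref{bilinear}. So $c_n'$ acts on $T$ as $c_n$.
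\end{proof}

\subsection{An extension in which the product has no lift}
Let $M=\bbQ_2[x^{\pm1},t^{\pm1}]$. Write $m=m^++m^-$ for the decomposition of $m\in M$ into its parts of even and odd degree in $x$. Define linear automorphisms of $M$ by
\[
\rho_0(x^kt^n)=2^{n+1}x^{k+1}t^n,\qquad\sigma_0(x^kt^n)=2^kx^kt^{n+1}.
\]
In the basis $e_{n,k}=2^{(n+1)k}x^kt^n$ they are the commuting shifts
\[
\rho_0e_{n,k}=e_{n,k+1},\qquad\sigma_0e_{n,k}=e_{n+1,k}.
\]

We consider affine transformations of $M^4\oplus M\oplus M$. Its points are written $(\bfm,m',m'')$, with $\bfm=(m_1,\dots,m_4)$, and we display only the coordinates that change. The profinite group $K=\bbZ_2^4\rtimes\GL_4(\bbZ_2)$ acts in three ways:
\begin{align*}
\psi_b(w,A)&:\ \bfm\mapsto A\bfm+w,\\
\psi_u(w,A)&:\ \bfm\mapsto \bfm^++A\bfm^-+xm_1^+w,\\
\psi_v(w,A)&:\ \bfm\mapsto \bfm^-+A\bfm^++xm_1^-w.
\end{align*}
Let $k_0\in K$ be the translation by $(1,0,0,0)$. Put $u=\psi_u(k_0)$, $v=\psi_v(k_0)$ and $b=\psi_b(k_0)$. Define further
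\begin{align*}
a&:m'\mapsto m'+m_1, & \tau&:\bfm\mapsto t\bfm,\\
\rho&:(\bfm,m')\mapsto(\rho_0\bfm,\rho_0m'), & \sigma&:(\bfm,m')\mapsto(\sigma_0\bfm,\sigma_0m'),\\
\nu_1&:m'\mapsto m'+(\rho_0-1)m'', & \nu_2&:m''\mapsto m''+1,\\
\nu_3&:m''\mapsto\rho_0m'', & \nu_4&:m''\mapsto\sigma_0m''.
\end{align*}
Let $\Omega$ be the abstract group generated by these transformations and the three images of $K$. Put $N=\langle\nu_1,\nu_2,\nu_3,\nu_4\rangle$.

The commutator $[u,b]$ translates $m_1$ by $x$, and $c=[a,b]$ translates $m'$ by $1$. We have $\rho_0(1)=2x$ and $\sigma_0(1)=t$. The map $\rho_0$ commutes with $x$ and reverses parity. The map $\sigma_0$ commutes with $t$, preserves parity and satisfies $\sigma_0x=2x\sigma_0$. It follows that (R1)--(R4) hold in $\Omega$, and that $c_n$ translates $m'$ by $e_{n,0}$. In place of (R5) we have
\[
[\rho,c]=[\nu_1,\nu_2]=:z,
\]
the translation of $m'$ by $(\rho_0-1)(1)$. This element is central in $N$.

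The elements $a,\tau$ and the three images of $K$ centralize $N$. The elements $\rho,\sigma$ commute with $\nu_2,\nu_3,\nu_4$, and
\begin{equation}\label{action}
\conj{\rho}{\nu_1}=\nu_3^{-1}\nu_1\nu_3,\qquad\conj{\sigma}{\nu_1}=\nu_4^{-1}\nu_1\nu_4.
\end{equation}
So $N$ is normal in $\Omega$, and we obtain a homomorphism $\Delta\to\Omega/N$.

\begin{defn}
A set with an action of $\Omega$ is \emph{admissible} if the three induced actions of $K$ are continuous.
\end{defn}

Finite products of admissible sets are admissible. For $d\in\bbZ$ and a function $\beta:\bbZ\to\bbZ$, put
\[
W(d,\beta)=\bigoplus_{n,k}2^{dk+\beta(n)}\bbZ_2\,x^kt^n=\bigoplus_{n,k}2^{(d-n-1)k+\beta(n)}\bbZ_2\,e_{n,k}.
\]
Let $\beta'(n)=\max_{|j|\leq|n|}\beta(n+j)$, and define
\[
\Lambda(d,\beta)=W(d,\beta')^4\oplus W(d,\beta)\oplus0\ \subset\ M^4\oplus M\oplus M.
\]

\begin{lemma}\label{admissible}
The $\Omega$-orbit of the subset $\Lambda=\Lambda(d,\beta)$ is an admissible set.
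\end{lemma}

\begin{proof}
Let $\calR\subset\mathrm{End}(M)$ be the $\bbQ_2$-algebra generated by multiplication by $x$ and the projector $m\mapsto m^+$. It commutes with $t$. Let $\calJ$ be the vector space of maps
\[
(\bfm,m',m'')\mapsto(A\bfm+\mu,\ A'\bfm+\mu',\ 0),
\]
where $A$ is a $4\times4$ matrix over $\calR$, $A'$ is a $1\times4$ matrix over $\calR[t^{\pm1}]$, and $(\mu,\mu')\in M^4\oplus M$.

Every $J\in\calJ$ satisfies $2^rJ(\Lambda)\subset\Lambda$ for some $r$. Indeed, $2^dx$ and the projector preserve $W(d,\beta)$ and $W(d,\beta')$, and both modules span $M$. Also, for fixed $j$ we have $\beta'(n)\geq\beta(n+j)$ for all but finitely many $n$, so that $2^rt^jW(d,\beta')\subset W(d,\beta)$ for some $r$.

For $\omega\in\Omega$ with linear part $\omega_{\rm lin}$, the linear operator $J\mapsto\omega_{\rm lin}^{-1}\circ J\circ\omega$ preserves $\calJ$. It suffices to check this on the generators and their inverses. The group $N$ acts trivially on $\calJ$. The images of $K$ have linear parts with entries in $\calR$. The element $a$ changes $A'$ and $\mu'$ by the first rows of $A$ and $\mu$. For $\tau,\rho,\sigma$, note that $t,\rho_0,\sigma_0$ normalize both $\calR$ and $\calR[t^{\pm1}]$.

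Now let $\psi$ be one of the three actions of $K$, and fix $\omega\in\Omega$. For $k\in K$ we have
\[
\omega^{-1}\psi(k)\omega-\id=\omega_{\rm lin}^{-1}\circ(\psi(k)-\id)\circ\omega.
\]
These maps lie in a finite-dimensional subspace of $\calJ$, and they tend to $0$ as $k\to1$. So for $k$ in a small open subgroup, $\omega^{-1}\psi(k)\omega$ and its inverse both map $\Lambda$ into itself. This subgroup fixes the point $\omega\Lambda$ of the orbit.
\end{proof}

\begin{lemma}\label{no-lift}
No automorphism $g$ of the forgetful functor on admissible sets has the following property: for every point $y$ of an admissible set, $gy\in Nc_0\cdots c_ny$ for all large $n$.
\end{lemma}

\begin{proof}
Suppose that $g$ has this property. The group $\Omega$ acts on $0\oplus M\oplus M$ through linear parts, and it acts affinely on the coordinate $m''$. Let $\overline\Omega$ be its image under the product of these two actions. The three images of $K$ and all the $c_n$ become trivial in $\overline\Omega$. In particular, $\overline\Omega$ is an admissible set. Replacing $g$ by $\nu g$ for some $\nu\in N$, we may assume that $g$ fixes $1\in\overline\Omega$.

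The group $N$ changes neither $\bfm$ nor the class of $m'$ modulo $(\rho_0-1)M$, and its action on $(m',m'')$ does not depend on $\bfm$. Thus an element of $N$ that is trivial in $\overline\Omega$ is a translation of $m'$ by an element of $(\rho_0-1)M$.

Call $m\in M$ a \emph{representative} for $\Lambda=\Lambda(d,\beta)$ if $g\Lambda=(0,m,0)+\Lambda$. Two representatives differ by an element of $W(d,\beta)$. Given two such subsets $\Lambda,\Lambda'$, apply the hypothesis to the point $(1,\Lambda,\Lambda')$ of a product of three admissible sets. For all large $r$, we find a common representative for $\Lambda$ and $\Lambda'$ in
\[
e_{0,0}+e_{1,0}+\dots+e_{r,0}+(\rho_0-1)M.
\]
For each $n$ with $0\le n\le r$, its coefficients at the vectors $e_{n,k}$, $k\in\bbZ$, add up to $1$.

Fix $n\geq0$ and put $\Lambda_n=\Lambda(n+1,1)$, where $1$ is the constant function. For every $k$, the coefficient at $e_{n,k}$ of a representative for $\Lambda_n$ is well defined in $\bbQ_2/2\bbZ_2$. By the previous paragraph, it is non-zero for some $k=k(n)$.

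Now choose $\beta$ with $\beta(n)=1+(n+1)k(n)$ for all $n\geq0$, and let $m$ be a representative for $\Lambda(0,\beta)$. The class in $\bbQ_2/2\bbZ_2$ of its coefficient at $e_{n,k(n)}$ does not depend on the choice of $m$. Since $\Lambda(0,\beta)$ and $\Lambda_n$ have a common representative, this class is non-zero for every $n\geq0$. This is impossible, because $m$ is a Laurent polynomial.
\end{proof}

\subsection{Realizing the extension by a family of curves}
Let $F$ be the free group on $w_0,\dots,w_{11}$. Define a surjection $\varphi:F\to N$ by
\[
w_0\mapsto z,\qquad w_i,\,w_{i+4}\mapsto\nu_i\quad(1\leq i\leq4),\qquad w_9,w_{10},w_{11}\mapsto1.
\]
A \emph{swap} is an automorphism of $F$ that exchanges two members of some basis having the same image under $\varphi$, and fixes the other members. The next lemma is in the spirit of Whitehead's lemma in $K$-theory.

\begin{lemma}\label{swaps}
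The inner automorphism $\inn(w_0)$ is a product of swaps.
\end{lemma}

\begin{proof}
The swaps generate a normal subgroup $E$ of $\{\alpha\in\Aut(F):\varphi\alpha=\varphi\}$. We write $\equiv$ for congruence modulo $E$, and we describe an automorphism by the basis elements that it moves.

Consider a basis of $F$ containing $w_0$ and three elements $y,y',y''$ of $\ker\varphi$. Let $F'$ be generated by the nine members other than $y,y',y''$, so that $\varphi(F')=N$. For a word $r\in\ker\varphi$ not involving $y$, let $\mu(r)$ be the automorphism $y\mapsto yr$. If $r\in F'\cap\ker\varphi$, then conjugation by the swaps $y'\leftrightarrow y''$ and $y'\leftrightarrow y''r$ gives
\[
\mu(y'')\equiv\mu(y')\equiv\mu(y''r)=\mu(y'')\mu(r).
\]
So $\mu(r)\in E$. Replacing $y$ by $y^{-1}$, we see that $y\mapsto ry$ lies in $E$ as well.

For $w\in F'$, let $\gamma_y(w)$ be the automorphism $y\mapsto wyw^{-1}$. We have $\gamma_y(w)\equiv\gamma_{y'}(w)$, and $\gamma_{y'}(w)$ commutes with $\gamma_y(w')$ for all $w'\in F'$. Hence, modulo $E$, the map $\gamma_y$ is a homomorphism from $F'$ to an abelian group. It kills $F'\cap\ker\varphi$, so it factors through $N$. As $\varphi(w_0)=[\nu_1,\nu_2]$, we get $\gamma_y(w_0)\in E$.

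Now $\inn(w_0)$ is the product of the automorphisms $\alpha_i:w_i\mapsto w_0w_iw_0^{-1}$ for $1\le i\le 11$. For $i\geq9$ we have just shown that $\alpha_i\in E$. For $i\leq8$, let $w'$ be the other generator with the same image as $w_i$, and replace $w_i$ in the basis by $y=w_i(w')^{-1}$. In the new basis, $\alpha_i$ is
\[
y\mapsto w_0yw_0^{-1}[w_0,w'].
\]
Since $z$ is central in $N$, we have $[w_0,w']\in\ker\varphi$. Therefore $\alpha_i=\gamma_y(w_0)\mu([w_0,w'])\in E$.
\end{proof}

\subsubsection*{A category of families}
A \emph{family} over a proper AF $\bbC$-scheme $V$ will mean a pair $(X,P)$ of the following kind. The morphism $X\to V$ is flat and proper, $X$ is AF, and the geometric fibres are connected reduced curves of arithmetic genus $12$. The scheme $P\in\Cov_X$ is a right torsor under the discrete group $\Omega$.

Let $\calC$ be the category of families $(V,X,P)$ over smooth projective rational varieties $V$. An arrow is a morphism of the bases together with an isomorphism of the first family with the pullback of the second. Such a $V$ is simply connected, so the Stein factorization of $P$ is a constant covering. Thus $\pi_0(P_s)=\pi_0(P)$ for all $s\in V(\bbC)$, and the functor $\pi_0(P)$ sends every arrow of $\calC$ to a bijection.

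Let $\sfT$ be a tree in $\calK$. Let $V_\sfT$ be the product, over the vertices of $F\backslash\sfT$, of the moduli spaces of stable genus $0$ curves marked by the half-edges at the vertex \cite{Knudsen}. Take a copy of the corresponding universal curve for each vertex of $\sfT$, and glue the marked points along the edges of $\sfT$. We obtain a scheme $\widetilde X_\sfT$, which is an $F$-torsor over a stable curve $X_\sfT\to V_\sfT$ of genus $12$. Put
\[
P_\sfT=F\backslash(\widetilde X_\sfT\times\Omega),
\]
where $F$ acts on $\Omega$ by left multiplication through $\varphi$. This defines an object $\Phi(\sfT)=(V_\sfT,X_\sfT,P_\sfT)$ of $\calC$.

Consider the group
\[
\Theta=\{(\alpha,\omega)\in\Aut(F)\times\Omega:\ \varphi(\alpha w)=\omega\varphi(w)\omega^{-1}\text{ for all }w\in F\}.
\]
Let $\calK_\Theta$ have the same objects as $\calK$, and as arrows the triples $(h,\alpha,\omega)$, where $(\alpha,\omega)\in\Theta$ and $h:\sfT\to\sfT'$ is an $\alpha$-equivariant collapse. The covering of $\calK_\Theta$ defined by the projection to $\Theta$ is equivalent to $\calK$. By Fact \ref{outer}, this projection identifies $\pi_1|\calK_\Theta|$ with $\Theta$.

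A collapse $h$ gives a clutching morphism $V_\sfT\to V_{\sfT'}$, covered by a cartesian $\alpha$-equivariant map $\tilde h:\widetilde X_\sfT\to\widetilde X_{\sfT'}$. These maps are compatible with composition, because stable pointed curves of genus $0$ have no automorphisms. The formula $[\xi,\omega']\mapsto[\tilde h\xi,\omega\omega']$ on torsors thus makes $\Phi$ a functor $\calK_\Theta\to\calC$.

Fix one fibre $o=(\Spec(\bbC),C,P_0)$ of one object $\Phi(\sfT)$, and write $P_0=F\backslash(\widetilde C\times\Omega)$. The curve $\widetilde C$ is connected, so $\pi_0(P_0)=\Omega/N$. The functor $\Phi$ induces a homomorphism
\[
\kappa:\Theta\to\pi_1(|\calC|,o).
\]
By construction, $\kappa(\alpha,\omega)$ acts on $\pi_0(P_0)$ as left multiplication by $\omega$. If $\omega$ centralizes $N$, then $\kappa(\id,\omega)$ is the class of the automorphism of $o$ given by
\begin{equation}\label{auto}
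\omega_*:[\xi,\omega']\mapsto[\xi,\omega\omega'].
\end{equation}

\begin{lemma}\label{tacnode}
If $\alpha$ is a swap, then $\kappa(\alpha,1)=1$.
\end{lemma}

\begin{proof}
Consider a graph with three vertices $p_0,p_1,p_2$. It has ten loops at $p_0$, edges $p_0p_1$ and $p_0p_2$, and two edges joining $p_1$ to $p_2$. Identify its fundamental group at $p_0$ with $F$ as follows. The ten loops are the basis elements fixed by $\alpha$, and the two circuits $p_0p_1p_2p_0$ are the ones exchanged. Let $\sfT$ be the universal cover. The exchange of the two parallel edges lifts to an $\alpha$-equivariant automorphism $h$ of $\sfT$ fixing the base vertex. We must show that the automorphism $\Phi(h,\alpha,1)$ is a null-homotopic loop in $|\calC|$.

If an arrow of $\calC$ intertwines two automorphisms, the corresponding loops are freely homotopic. Our automorphism acts trivially on $V_\sfT$, so we may pass to one fibre. This fibre is a curve $C_0\cup C_1\cup C_2$, where $C_1$ and $C_2$ are projective lines meeting in two points, and each of them meets $C_0$ once. The automorphism exchanges the two points of $C_1\cap C_2$. It is the identity on $C_0$ and on the torsor over $C_0$. The exchanged basis elements have the same image in $N$, so the torsor is trivial on $C_1\cup C_2$. It is therefore pulled back from the curve $C'$ obtained by contracting $C_1\cup C_2$ to a node.

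We now let the two points collide. Let $\Sigma$ be the blow-up of $\bbP^2$ at $(0:0:1)$, ruled over $\bbP^1$ by $(x_0:x_1)$. Let $D\subset\Sigma$ be the curve $x_2(x_2-x_0)=0$. It is finite and flat of degree $2$ over $\bbP^1$, and it misses the exceptional curve. Glue two copies of $\Sigma$ along $D$. Then glue their exceptional curves to the sections $(C_0\cap C_i)\times\bbP^1$ of $C_0\times\bbP^1$, for $i=1,2$. All gluing loci are flat over $\bbP^1$. Hence the resulting scheme is flat over $\bbP^1$, and its fibres are the corresponding pushouts of reduced curves, so they are reduced. It maps to $C'$, and we pull back the torsor. This gives an object of $\calC$ with base $\bbP^1$, whose fibre at $(1:0)$ is the one above.

The involution
\[
(x_0:x_1:x_2)\mapsto(-x_0:x_1:x_2-x_0)
\]
preserves $D$ and $(0:0:1)$. It induces an automorphism of the glued scheme over $C'$, and hence an automorphism of our object. The points $(1:0)$ and $(0:1)$ of the base are fixed. On the fibre at $(1:0)$ we recover the automorphism under study, and on the fibre at $(0:1)$ we get the identity. So the loop is null-homotopic.
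\end{proof}

\begin{proposition}\label{realization}
There exist a connected proper AF $\bbC$-scheme $S_0$, a family $(X_0,P)$ over it with fibre $(C,P_0)$ at a point $s$, and a homomorphism $\iota:\Delta\to\pipet(S_0,s)$ with the following properties.
\begin{enumerate}
\item The group $\Delta$ acts on the fibre $\Omega/N$ of the Stein factorization of $P$ by left multiplication.
\item For each $\lambda\in\{u,v,b\}$ there is a finite pointed morphism $\nabla\to S_0$ sending the loop to $\iota(\lambda)$. The pullback of the family to $\nabla$ is obtained from the constant family $(C,P_0)\times\bbP^1$ by gluing its fibres at $0$ and $\infty$, with monodromy $\lambda_*$ as in \eqref{auto}.
\end{enumerate}
\end{proposition}

\begin{proof}
We first lift the generators of $\Delta$ to $\Theta$. For $\lambda\in\{u,v,b,a,\tau\}$ take $(\id,\lambda)$. For $\rho$ take $(\alpha_\rho,\rho)$, where
\[
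\alpha_\rho:\quad w_1\mapsto w_3^{-1}w_1w_3,\quad w_5\mapsto w_3^{-1}w_5w_3,\quad w_0\mapsto w_0w,
\]
and $w$ is a word in $w_1,\dots,w_4$ with $\varphi(w)=z^{-1}\cdot\conj{\rho}{z}$. This pair lies in $\Theta$ by \eqref{action}. Lift $\sigma$ in the same way, with $w_4$ in place of $w_3$.

Each relator of $\Delta$ becomes freely trivial when the letters $u,v,b,a,\tau$ are deleted. So the lifts satisfy (R1)--(R4), and the word $[\rho,c]$ takes the value $(\id,z)$.

The action of $w_0$ on a tree is an arrow of $\calK_\Theta$ over $(\inn(w_0),z)$, and $\Phi$ sends it to an identity. Thus $\kappa(\inn(w_0),z)=1$. By Lemmas \ref{swaps} and \ref{tacnode}, also $\kappa(\inn(w_0),1)=1$. Hence $\kappa(\id,z)=1$, and we obtain a homomorphism
\[
\Delta\to\pi_1(|\calC|,o).
\]

The fundamental groupoid of $|\calC|$ is generated by the arrows, with one relation for each composable pair. Since $\Delta$ is finitely presented, this homomorphism lifts to $\pi_1(\Xi,o)$ for some finite connected $2$-complex $\Xi$ whose cells are objects, arrows and composable pairs of $\calC$. We can arrange that $u,v,b$ map to the edges $u_*,v_*,b_*$. It remains to replace $\Xi$ by a scheme.

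For each vertex $i=(V_i,X_i,P_i)$, choose a point $s_i\in V_i(\bbC)$. For each edge $e:i\to j$, choose a chain of projective lines with a map to $V_j$ that joins $e(s_i)$ to $s_j$. This is possible because $V_j$ is smooth, projective and rational. If $V_j$ is a point, use a single line. Pull back the family from $V_j$ to the chain. Its fibres at the two ends are identified with the fibres at $s_i$ (by means of $e$) and at $s_j$. Attach all the chains, along their ends, to the disjoint union of the points $s_i$. We get a curve $S^1$ with a family over it.

For a $2$-cell $i\to j\to k$, the three chains on its boundary form a cycle $\Pi$ of projective lines. It has a finite map to $S^1$ and a map to $V_k$, and the two pullbacks of the families to $\Pi$ are identified. Embed $\Pi$ in some $\bbP^r$, and hence in $V_k\times\bbP^r$. Attach $V_k\times\bbP^r$ along $\Pi$, together with the family pulled back from $V_k$. Doing this for all $2$-cells gives $S_0$ and $(X_0,P)$.

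The chains and the varieties $V_k\times\bbP^r$ are simply connected. So $\pitop(S_0)=\pi_1(\Xi)$ by van Kampen's theorem, and this defines $\iota$. Property (2) holds by construction. On the chain of an edge $e:i\to j$, the Stein factorization of $P$ is pulled back from the constant covering of $V_j$ with fibre $\pi_0(P_j)$. Transport along this chain is therefore the map $\pi_0(P_i)\to\pi_0(P_j)$ induced by $e$. This gives (1).
\end{proof}

\subsection{A loop with finite orbits}

\begin{proposition}\label{finite-orbits}
There exist a connected proper AF $\bbC$-scheme $B$, a closed immersion $\nabla\to B$ and a continuous homomorphism $\piet(B)\to K$ such that:
\begin{enumerate}
\item the loop of $\nabla$ maps to $k_0\in K$;
\item the loop of $\nabla$ has finite orbits on every $\pipet(B)$-set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O\subset M_2(\bbR)$ be an order in an indefinite quaternion division algebra over $\bbQ$. The determinant is a quadratic form of signature $(2,2)$ on $O$. Let $\Gamma$ be a torsion-free subgroup of finite index in the group of units of determinant $1$. The quotient $Z=\Gamma\backslash\bbH$ of the upper half-plane is a smooth projective curve. The group $\Gamma^2=\pitop(Z\times Z)$ acts on $O$ by $(g,h)A=gAh^{-1}$.

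For $A\in O$ with $\det A>0$, let
\[
H_A=\{(A\zeta,\zeta):\zeta\in\bbH\}\subset\bbH\times\bbH.
\]
We have $pH_A=H_{pA}$ for $p\in\Gamma^2$. The stabilizer $\Gamma_A\subset\Gamma^2$ of $A$ is isomorphic to $\Gamma\cap A^{-1}\Gamma A$, which has finite index in $\Gamma$. So $Z_A=\Gamma_A\backslash H_A$ is a smooth projective curve with a finite map to $Z\times Z$. If $A$ and $A'$ span a positive definite plane, then $A^{-1}A'$ has no real eigenvalue, and so it fixes a point of $\bbH$. In this case $H_A$, $H_{A'}$ and $H_{A+A'}$ have a common point.

Fix $\gamma\in\Gamma$ of trace $n\geq3$, so that $\gamma+\gamma^{-1}=n$. The form $\det$ has signature $(1,1)$ on the real quadratic field $\bbQ(\gamma)$, and hence also on its orthogonal complement. Choose $A_0\in O$ in this complement with $\det A_0$ large and positive. Then each of the finitely many pairs
\begin{equation}\label{pairs}
(A,A'),\qquad A\in\{1,\gamma,\gamma^{-1}\},\quad A'\in A_0+\{0,1,\dots,n-1,\gamma,\gamma^{-1}\},
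\end{equation}
spans a positive definite plane. Let $\mathcal A$ be the union of the $\Gamma^2$-orbits of all the elements $A$, $A'$, $A+A'$ arising from these pairs.

For one representative $A$ of each orbit in $\mathcal A$, beginning with $A=1$, attach $Z_A\times\nabla$ to $Z\times Z$ along $Z_A\times\{\text{node}\}$. On topological fundamental groups, this adjoins to $\Gamma^2$ a generator $\lambda_A$ commuting with $\Gamma_A$. Thus $\lambda_{pA}=p\lambda_Ap^{-1}$ defines $\lambda_A$ for all $A\in\mathcal A$. Each point of $H_A$ determines a copy of $\nabla$. Its loop, joined to the base point by the image of a path in $\bbH\times\bbH$, is $\lambda_A$.

For each pair \eqref{pairs}, take the three copies of $\nabla$ at a common point of $H_A$, $H_{A'}$ and $H_{A+A'}$. Map the three sides of a triangle of lines in $\bbP^2$ onto them, with the vertices going to the node, and attach $\bbP^2$ along this triangle. With suitable orientations, this imposes exactly the relation
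\begin{equation}\label{additive}
\lambda_A\lambda_{A'}=\lambda_{A+A'}.
\end{equation}
Let $B$ be the resulting scheme. Take the base point on $H_1$, and let $\nabla\subset B$ be the copy through it with loop $\lambda_1$.

The assignment $\lambda_A\mapsto A$ defines a homomorphism $\pitop(B)\to O\rtimes\Gamma^2$. A basis of $O$ beginning with $1$ gives a homomorphism $O\rtimes\Gamma^2\to K$. By the Riemann existence theorem, the composite extends continuously to $\piet(B)$. This proves (1).

The relations \eqref{additive} give
\[
\lambda_1\lambda_\gamma\lambda_{A_0}=\lambda_{1+\gamma+A_0}=\lambda_\gamma\lambda_1\lambda_{A_0},\qquad
\lambda_\gamma\lambda_{\gamma^{-1}}\lambda_{A_0}=\lambda_{n+A_0}=\lambda_1^n\lambda_{A_0}.
\]
So $\lambda_1$ commutes with $\lambda_\gamma$, and $\lambda_\gamma\lambda_{\gamma^{-1}}=\lambda_1^n$. Let $\chi:\bbZ[\gamma]\to\pitop(B)$ be the homomorphism from the additive group with $\chi(1)=\lambda_1$ and $\chi(\gamma)=\lambda_\gamma$. For $p=(\gamma,1)\in\Gamma^2$, it follows that $p\chi(\xi)p^{-1}=\chi(\gamma\xi)$ for all $\xi$.

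Let $y$ be a point of a $\pipet(B)$-set. The element $p$ has finite orbits, because $Z\times Z$ is smooth. Choose $m\geq1$ such that $p^m$ fixes $y$ and $\lambda_1^{-1}y$. Then $y$ is fixed by $[\lambda_1,p^m]=\chi(1-\gamma^m)$, and by its conjugate $\chi(\gamma^m(1-\gamma^m))$ under $p^m$. As $\gamma^m\notin\bbQ$, the two arguments generate a subgroup of finite index in $\bbZ[\gamma]$. So a positive power of $\lambda_1$ fixes $y$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{counterexample}}\label{section:proof}

\begin{proof}
Start with $X_0\to S_0$ from Prop.~\ref{realization}. For each $\lambda\in\{u,v,b\}$, attach a copy $B_\lambda$ of $B$ to $S_0$ along the corresponding cubic $\nabla$. The family of curves is constant on these cubics, so it extends by $C\times B_\lambda$. We obtain a flat proper morphism $X\to S$ with fibres as required. Choose a point of $\widetilde C$, with image $\bx\in C=X_s$, and put $G=\pipet(X,\bx)$ and $Q=\pipet(S,s)$.

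By Prop.~\ref{finite-orbits}(2), the homomorphism $\Delta\to\pipet(S_0,s)\to Q$ satisfies the hypothesis of Lm.~\ref{convergence}. Let $q\in Q$ be the resulting element. We show that it is not in the image of $G$.

\textbf{Claim 1}: The group $G$ acts on every admissible set $Y$, naturally in $Y$. The orbits of $\pipet(C)$ are the orbits of $N$.

Over $X_0$ we have the covering $P\times^\Omega Y$. Through $\psi_\lambda$, the group $\piet(B_\lambda)$ acts continuously on $Y$. This defines a covering $Y_\lambda$ of $B_\lambda$. The group $N$ acts on $Y_\lambda$, since it commutes with $\psi_\lambda(K)$. Over $C\times B_\lambda$ we take the covering $F\backslash(\widetilde C\times Y_\lambda)$. By Props.~\ref{realization}(2) and \ref{finite-orbits}(1), the two coverings agree over $C\times\nabla$: both are obtained from $F\backslash(\widetilde C\times Y)\times\bbP^1$ by gluing with monodromy $\lambda$. Hence they glue to a covering $\mathcal Y\in\Cov_X$, functorially in $Y$. Its fibre at $\bx$ is $Y$, and its restriction to $C$ is $F\backslash(\widetilde C\times Y)$. This proves the claim.

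\textbf{Claim 2}: The action of $G$ on $N\backslash Y$ comes from a continuous action of $Q$. For $y\in Y$ and all large $n$, we have $q\cdot Ny=Nc_0\cdots c_ny$.

The set $N\backslash Y$ is the fibre at $s$ of the Stein factorization of $\mathcal Y$, which gives the first assertion. Each $y\in Y$ defines a morphism $P\to P\times^\Omega Y$ over $X_0$. By Rmk.~\ref{functorial} and Prop.~\ref{realization}(1), it follows that $\Delta$ acts on $N\backslash Y$ through $\Delta\to\Omega/N$. Since $Y$ is admissible and $k_0^{2^r}\to1$ in $K$, the $b$-orbits have $2$-power size. The second assertion now follows from Lm.~\ref{convergence}.

Suppose that $g\in G$ maps to $q$. By Claim 1, $g$ is an automorphism of the forgetful functor on admissible sets. By Claim 2, $gy\in Nc_0\cdots c_ny$ for every $y$ and all large $n$. This contradicts Lm.~\ref{no-lift}, so $G\to Q$ is not surjective. Its image is a dense proper subgroup by Thm.~\ref{hes}. Such a subgroup is not open, so $G\to Q$ is not open either.
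\end{proof}

\begin{rmk}
By Cor.~\ref{surjective-cases}, in any such example neither the base nor any geometric fibre can be geometrically unibranch. Our scheme $S$ is reducible, and we do not claim that it is projective. We have not tried to minimize its dimension or the genus of the fibres.
\end{rmk}

\end{document}
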